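# A short proof that Finsler spheres carry two short closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Finsler metric of distortion $D$ on $S^n$, $n\ge 3$, whose closed geodesics of length at most $2\pi D^3$ are non-degenerate. We show that $f$ has two distinct closed geodesics of length at most $2\pi D^3$ and Morse index at most $n+2$. This contains Rademacher's theorem for odd $n$, improves both of its bounds, and extends it to even $n$. The proof uses homology only in degrees at most $n+2$.

## 1. Introduction

Let $f_0$ be the round metric of curvature $1$ on $S^n$. The *distortion* of a Finsler metric $f$ is the least $D$ with $D^{-1}f_0\le f\le Df_0$. As usual for non-reversible metrics, two closed geodesics are *geometrically distinct* if they are not, up to a shift of parameter, iterates $\gamma^r(t)=\gamma(rt)$, $r\ge1$, of the same prime closed geodesic $\gamma$.

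### Known results

A metric is *bumpy* if all its closed geodesics are non-degenerate. Fet [4] found a second closed geodesic for bumpy reversible metrics. For bumpy non-reversible metrics on $S^n$, $n\ge3$, this was done by Duan–Long [2] and Rademacher [11]. There is a shorter proof in [12], and an extension to all compact simply connected manifolds in [3]. These non-reversible arguments use arbitrarily high iterates and bound neither the index nor the length of the second geodesic. To my knowledge, the best quantitative result without curvature assumptions is the following, and its only proof is the original one.

**Theorem A** (Rademacher [13, Theorem 1.1]). *Let $f$ be a non-reversible Finsler metric of distortion $D$ on $S^{2m-1}$, $m\ge2$. Let $p_m$ be the least prime dividing neither $m-1$ nor $m$. If all closed geodesics of length $\le 2\pi p_mD^3$ are non-degenerate, then there are two geometrically distinct closed geodesics of index $\le 4p_m(m-1)+2$ and length $\le 2\pi p_mD^3$.*

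Here $3\le p_m\le m+2$. Indeed, $m(m-1)$ is even and $p_3=5$. For other $m$, any prime factor of $m+1$ (if $m$ is even) or of $m-2$ (if $m$ is odd) is prime to $m(m-1)$.

### What is new

**Theorem B.** *Let $f$ be a Finsler metric of distortion $D$ on $S^n$, $n\ge3$. If all closed geodesics of length $\le2\pi D^3$ are non-degenerate, then there are two geometrically distinct prime closed geodesics of index $\le n+2$ and length $\le 2\pi D^3$.*

Theorem B implies Theorem A. Its hypothesis is weaker, its length bound is smaller, and for $n=2m-1$ we have
$$n+2=2m+1\le 12(m-1)+2\le 4p_m(m-1)+2 .$$

The idea is as follows. In the free loop space $\Lambda$, the sphere of constant loops is homologous to a cycle swept out by the circle action. That cycle collapses in $\Lambda/S^1$. So the sphere of constant loops bounds in $\Lambda/S^1$, and it bounds a chain that comes from $\Lambda$. If there were only one short closed geodesic, the cells available to fill this sphere would belong to proper iterates. The projection to $\Lambda/S^1$ has degree at least $2$ on such cells, which is a contradiction. For $n=3$ one also needs a cup square.

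Three ingredients are shared with [13]: the nesting of round and Finsler sublevel sets, a parity count of critical orbits (see also [8]), and the degree of the projection on a handle (see [9]). Each is proved below in the form needed. The new point is to apply them to the class of constant loops. This removes the following parts of the proof in [13]:

- the computation of the homology of $\Lambda$ and $\Lambda/S^1$ in all degrees;
- Bott's iteration formula and the determination of the index sequence up to $4p_m(m-1)$;
- the divisibility of the classes carried by multiply covered great circles;
- the auxiliary prime $p_m$ and the arithmetic involving it.

## 2. Preliminaries

Homology has integer coefficients unless stated otherwise. Let $\Lambda$ be the space of $H^1$-loops $\sigma:\mathbb R/\mathbb Z\to S^n$. Put
$$F(\sigma)=\Big(\int_0^1 f(\sigma')^2\,dt\Big)^{1/2},\qquad \Lambda^t=\{F\le t\},$$
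and define $F_0$ from $f_0$ in the same way. Then $\Lambda^0\cong S^n$ is the set of constant loops. The positive critical values of $F$ are the lengths of the closed geodesics.

The circle acts on $\Lambda$ by shifting the parameter. For an invariant set $Z\supset\Lambda^0$, write $q:Z\to\bar Z=Z/S^1$ for the projection, and put
$$h_j(Z)=H_j(\bar Z,\Lambda^0;\mathbb Q).$$
For $y\in H_j(Z)$, let $\Delta y\in H_{j+1}(Z)$ be the image of $[S^1]\times y$ under the action $S^1\times Z\to Z$. The action followed by $q$ factors through the projection $S^1\times Z\to Z$, so
$$q_*\Delta=0. \tag{1}$$

Besides textbook topology and the second variation formula, we use two standard facts.

**(M) Equivariant Morse theory** ([5, §2.4], [8, §2]; for the Finsler case see [10, §6] and [1, §3]). For small $\varepsilon>0$, $\Lambda^\varepsilon$ retracts equivariantly by deformation onto $\Lambda^0$. Up to equivariant homotopy, $\Lambda^t$ changes only when $t$ passes a critical value. If the closed geodesics at that level are non-degenerate, the change consists in attaching one *handle*
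$$\big(S^1\times_{\mathbb Z_r}B,\ S^1\times_{\mathbb Z_r}\partial B\big)$$
for each critical orbit $S^1\cdot\gamma^r$ with $\gamma$ prime. Here $B$ is the unit ball in the negative space $V$ of the Hessian at $\gamma^r$. This space is an orthogonal representation of $\mathbb Z_r$ of dimension $\operatorname{ind}\gamma^r$. Accordingly, $\bar\Lambda^t$ changes by attaching the *quotient handles* $(B/\mathbb Z_r,\partial B/\mathbb Z_r)$. The homology of a handle always means the homology of the pair.

**(R) The round sphere** ([5], [15]). The non-constant critical points of $F_0$ form the non-degenerate critical manifolds of $k$-fold great circles, $k\ge1$. The $k$-th one is a copy of the unit tangent bundle $T^1S^n$, has level $2\pi k$, and has index $(2k-1)(n-1)$. Passing its level attaches its negative disc bundle equivariantly.

**Lemma 1.** *Let $\gamma$ be a prime closed geodesic, $i=\operatorname{ind}\gamma$ and $j=\operatorname{ind}\gamma^r$. Then $j\ge i$, and the handle of $\gamma^r$ has the following properties.*

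*(a) The handle has no homology below degree $j$. The quotient handle has none below degree $i$.*

*(b) If $j-i$ is even, the rational homology of the quotient handle is one copy of $\mathbb Q$, in degree $j$. If $j-i$ is odd, it is zero.*

*(c) If $j=i+1$, the quotient handle has zero integral homology.*

*(d) If $j=i+2$, the quotient handle is a $j$-disc relative to its boundary. In degree $j$, the map $q_*$ from the handle to its quotient is multiplication $\mathbb Z\to\mathbb Z$ by an integer $k\ge2$.*

*Proof.* The $\mathbb Z_r$-invariant vector fields along $\gamma^r$ are the iterates of fields along $\gamma$, and iteration multiplies the Hessian by a positive constant. Hence $V=\mathbb R^i\oplus W$, where a generator $T$ of $\mathbb Z_r$ fixes $\mathbb R^i$ and fixes no non-zero vector of $W$. In particular $j\ge i$ and $\det T=(-1)^{j-i}$.

(a) The handle is a $j$-disc bundle over a circle. The quotient handle modulo its boundary is the one-point compactification of $\mathbb R^i\times(W/\mathbb Z_r)$, which is an $i$-fold suspension.

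(b) The rational homology of the quotient is the $T$-invariant part of $H_*(B,\partial B;\mathbb Q)$, on which $T$ acts by $\det T$.

(c) Here $T=-1$ on the line $W$. The quotient is a half-ball relative to its hemisphere.

(d) Here $T$ acts on the plane $W\cong\mathbb C$ as a rotation of some order $k\ge2$. The projection $V\to V/\mathbb Z_r$ is $(u,z)\mapsto(u,z^k)$, which has degree $k$. The handle is an orientable disc bundle, so its $H_j$ is infinite cyclic and generated by the fibre $B$. ∎

The next lemma is a known special case of the index inequalities of Long–Zhu [6].

**Lemma 2.** *If $\operatorname{ind}\gamma\ge n-1$, then $\operatorname{ind}\gamma^{r+1}\ge\operatorname{ind}\gamma^r$ for all $r\ge 1$.*

*Proof.* Parametrize by arc length. Choose maximal negative subspaces for the index forms on periodic normal fields along $\gamma^r$ and along $\gamma$. In their direct sum, the pairs $(U,U')$ with $U(0)=U'(0)$ form a subspace of codimension at most $n-1$. Such a pair concatenates to a periodic $H^1$-field along $\gamma^{r+1}$, and the index forms add. Thus $\operatorname{ind}\gamma^{r+1}\ge\operatorname{ind}\gamma^r+\operatorname{ind}\gamma-(n-1)$. ∎

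From now on $n\ge3$. Put $\beta=1$ if $n\ge4$, and $\beta=2$ if $n=3$.

**Lemma 3.** *Let $A\subset A'$ be sublevel sets of $F_0$ at regular values greater than $2\pi$.*

*(a) For $j\le n+1$, the maps $H_j(A)\to H_j(\Lambda)$ and $h_j(A)\to h_j(A')$ are isomorphisms.*

*(b) The dimension of $h_j(A)$ is $0$ for $j<n-1$, is $1$ for $j=n-1$, and is $\beta$ for $j=n+1$.*

*(c) There is a class $x\in H_{n-1}(A)$ with $\Delta x=[\Lambda^0]$ in $H_n(A)$.*

*Proof.* (a) Multiply covered great circles have index at least $3(n-1)\ge n+3$. So their disc bundles contribute no homology in degrees $\le n+2$, and the quotients of these bundles contribute no rational homology there.

(b) The circle acts freely on the simple great circles. The quotient is the simply connected Grassmannian $G$ of oriented planes in $\mathbb R^{n+1}$. By (a) and the Thom isomorphism, $h_j(A)\cong H_{j-n+1}(G;\mathbb Q)$ for $j\le n+1$. If $n\ge4$, then $T^1S^n$ is $2$-connected, so $H_2(G)\cong\pi_2(G)\cong\mathbb Z$. If $n=3$, then $G=S^2\times S^2$.

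(c) By (a) we may work in $\Lambda$. Consider the fibration $e:\Lambda\to S^n$, $e(\sigma)=\sigma(0)$. The homology of its fibre $\Omega S^n$ lies in degrees divisible by $n-1$, so $H_n(\Omega S^n)=0$. The Wang sequence therefore embeds $H_n(\Lambda)$ in $\mathbb Z$. Since $e_*[\Lambda^0]=[S^n]$, the map $e_*$ is an isomorphism on $H_n$.

Let $g:S^{n-1}\to\Omega S^n$ be adjoint to a map $S^1\wedge S^{n-1}\to S^n$ of degree one, and put $x=g_*[S^{n-1}]$. The class $e_*\Delta x$ is represented by $(t,s)\mapsto g(s)(t)$, so it equals $[S^n]$. Hence $\Delta x=[\Lambda^0]$. ∎

The relation in (c) is known; see Menichi's computation of $\Delta$ for spheres [7].

## 3. Proof of Theorem B

The closed geodesics below any given length form a compact set, in which the non-degenerate orbits are isolated. So we can choose $\rho>2\pi$ close enough to $2\pi$ that:

- $\rho$ and $\rho D^2$ are regular values of $F_0$;
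- $a=\rho D$ and $b=\rho D^3$ are regular values of $F$;
- no closed geodesic of $f$ has length in $(2\pi D^3,b]$.

With $A=\{F_0\le\rho\}$ and $A'=\{F_0\le\rho D^2\}$, we have
$$A\subset\Lambda^a\subset A'\subset\Lambda^b .$$

### Step 1. The first few indices

By Lemma 3(a), the map $h_j(\Lambda^a)\to h_j(A')$ is onto for $j\le n+1$. In particular $h_{n-1}(\Lambda^a)\neq0$. By Lemma 1(b), there is a prime closed geodesic $c$ of length $\le a$ with
$$\operatorname{ind}c\le n-1,\qquad \operatorname{ind}c\equiv n-1 \pmod 2 .$$

**Suppose that the theorem fails.** Then every other prime closed geodesic of length $\le b$ has index $\ge n+3$. Call the handles of these geodesics and of their iterates *foreign*. By Lemma 1(a), foreign handles and their quotients have no homology in degrees $\le n+2$.

Let $j\le n+1$ and $j\equiv n-1\pmod 2$. By Lemma 1(b), no quotient handle below level $b$ has rational homology in degree $j-1$ or $j+1$. The exact sequences at successive critical levels then give two facts:

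- $\dim h_j(\Lambda^a)$ is the number of iterates of $c$ in $\Lambda^a$ that have index $j$;
- $h_j(\Lambda^a)\to h_j(\Lambda^b)$ is injective.

The last map factors through $h_j(A')$. So the surjection $h_j(\Lambda^a)\to h_j(A')$ is an isomorphism, and Lemma 3(b) gives the number of iterates of index $j$.

Taking $j=\operatorname{ind}c$ shows that $\operatorname{ind}c=n-1$. By Lemma 2, the indices of the iterates $c,c^2,\dots$ that lie in $\Lambda^a$ are therefore
$$n-1,\quad \underbrace{n,\dots,n}_{\text{possibly none}},\quad \underbrace{n+1,\dots,n+1}_{\beta\text{ terms}},\quad\text{and then possibly values}\ge n+2 .$$

Choose regular sublevel sets $Y\subset X\subset\Lambda^a$ of $F$ such that, of these iterates, $Y$ contains exactly those of index $\le n$ and $X$ exactly those of index $\le n+1$. By Lemma 1(a),
$$H_j(\Lambda^a,Y)=0\ \text{ for } j\le n,\qquad H_j(\Lambda^a,X)=0\ \text{ for } j\le n+1. \tag{2}$$
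We obtain a contradiction by estimating in two ways the order of
$$C=\operatorname{coker}\big(q_*:H_{n+1}(X,Y)\to H_{n+1}(\bar X,\bar Y)\big).$$

### Step 2. The iterates make $C$ large

We claim that
$$H_{n+1}(\bar X,\bar Y)\cong\mathbb Z^\beta\qquad\text{and}\qquad |C|\ge2^\beta. \tag{3}$$

Between $Y$ and $X$ there are $\beta$ handles of the kind described in Lemma 1(d). All the others are foreign and do not affect homology in degrees $\le n+1$. For $\beta=1$, the claim is thus Lemma 1(d).

For $\beta=2$, insert a regular sublevel set between the two iterates. The exact sequences of the resulting triples give a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
 & & \mathbb Z&\to&H_{n+1}(X,Y)&\to&\mathbb Z&\to&0\\
 & & \downarrow{\scriptstyle k_1}& &\downarrow{\scriptstyle q_*}& &\downarrow{\scriptstyle k_2}\\
0&\to&\mathbb Z&\to&H_{n+1}(\bar X,\bar Y)&\to&\mathbb Z&\to&0
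\end{array}
$$
where $k_1,k_2\ge2$. The zeros appear because these handles have no homology in degree $n$, and their quotients have none in degrees $n$ and $n+2$. The snake lemma gives $|C|=k_1k_2\ge4$. This proves (3).

### Step 3. The constant loops make $C$ small

The space $\bar Y$ is obtained from $\Lambda^0$ by attaching an $(n-1)$-disc for $c$, quotient handles with zero homology (Lemma 1(c)), and foreign quotient handles. So $H_n(\bar Y,\Lambda^0)=H_{n+1}(\bar Y,\Lambda^0)=0$. It follows that $H_n(\bar Y)$ is infinite cyclic with generator $[\Lambda^0]$, and that $H_{n+1}(\bar Y)=0$. We get an exact sequence
$$0\to H_{n+1}(\bar X)\to H_{n+1}(\bar X,\bar Y)\xrightarrow{\ \partial\ }\mathbb Z\,[\Lambda^0].$$

Take $x$ from Lemma 3(c). By (2), its image in $H_{n-1}(\Lambda^a)$ comes from a class $y\in H_{n-1}(Y)$. The class $[\Lambda^0]-\Delta y\in H_n(Y)$ vanishes in $H_n(\Lambda^a)$. By (2), it already vanishes in $H_n(X)$. So there is a class $w\in H_{n+1}(X,Y)$ with
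$$\partial w=[\Lambda^0]-\Delta y .$$
By (1), $\partial q_*w=[\Lambda^0]$. Therefore
$$H_{n+1}(\bar X,\bar Y)=\mathbb Z\,q_*w\ \oplus\ H_{n+1}(\bar X). \tag{4}$$

If $n\ge4$, the left side of (4) is $\mathbb Z$, so $q_*w$ generates it and $C=0$. This contradicts (3) and proves the theorem for $n\ge4$.

### Step 4. The case $n=3$

Now (3) and (4) give $H_4(\bar X)\cong\mathbb Z$, and $C$ is a quotient of $H_4(\bar X)/q_*H_4(X)$. We show that this group has order at most $2$.

Since $S^3$ is a group, $\Lambda\cong S^3\times\Omega S^3$. Let $g:S^2\to\Omega S^3$ be a based map generating $\pi_2$, and let $\xi\in H^2(\Lambda)\cong\mathbb Z$ take the value $1$ on it. The pointwise product $(s,s')\mapsto g(s)g(s')$ is a map $S^2\times S^2\to\Lambda$. It pulls $\xi$ back to the sum of the two standard generators, so $\xi^2$ takes the value $2$ on this cycle. By Lemma 3(a) and (2), $H_4(X)\to H_4(\Lambda)$ is onto. Hence there is $v\in H_4(X)$ with
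$$\langle(\xi|_X)^2,v\rangle=2 .$$

Next we check that $\xi|_X$ descends to $\bar X$. For each handle of $X$, the map $q_*$ is bijective in degrees $\le2$ and the quotient handle has $H_3=0$. For the handle of $c$ this holds because $q$ is the projection $S^1\times B\to B$ with $\dim B=2$. For all other handles, the groups in question vanish by Lemma 1(a), (c) and (d).

Starting from $\Lambda^0$ and applying the five lemma at each critical level, we find that $q_*:H_j(X)\to H_j(\bar X)$ is bijective for $j\le2$. By the universal coefficient theorem, $\xi|_X=q^*\eta$ for some $\eta\in H^2(\bar X)$.

Now $\langle\eta^2,q_*v\rangle=2$. So $q_*v$ is a generator of $H_4(\bar X)\cong\mathbb Z$ or twice a generator, and $|C|\le2$. But (3) gives $|C|\ge4$. This contradiction completes the proof of Theorem B, and hence of Theorem A. ∎

## 4. Remarks

**Genericity.** For each $T>0$, the set $\mathcal F(T)$ of Finsler metrics whose closed geodesics of length $\le T$ are non-degenerate is open and dense in the strong $C^r$-topology, $r\ge4$ (Rademacher–Taimanov [14, Theorem 4]). The distortion depends continuously on $f$. Hence
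$$\bigcup_{T>0}\big(\mathcal F(T)\cap\{f:2\pi D(f)^3<T\}\big)$$
is open and dense, and Theorem B applies to all its members. So for every $n\ge3$, an open and dense set of non-reversible Finsler metrics on $S^n$ carries two geometrically distinct closed geodesics of index $\le n+2$. This contains [13, Corollary 1.3].

**Limits of the statement.** On $S^2$, the second closed geodesic of a bumpy Katok metric can have arbitrarily large index [13, 16], so the assumption $n\ge3$ is necessary. On $S^n$, a bumpy Katok metric close to the round metric has only one closed geodesic of index $\le n$ (see [16]). So the index bound $n+2$ could be lowered by at most one. We do not decide whether $n+1$ suffices.
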